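\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Hysteresis in statistical networks with link-node interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow dynamics of a sparse network whose links interact with
fast Ising spins on its $N$ nodes. The ratio $n$ of the spin and link
temperatures is any nonnegative real number. We find the window of
connectivities in which the network remembers whether it was prepared
paramagnetic or ferromagnetic. The window begins where the cavity equation
acquires a ferromagnetic solution. Below it every initial state is forgotten
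in a time of order $\ln N$. Inside it both phases live for a time exponential
in $N$, and the magnetization is given by the largest cavity solution.
The window is nonempty if and only if $(3n-2)\tanh\beta>1$, where $\beta$ is
the spin coupling. We also find where a giant cluster coexists with the
unconnected phase at finite temperature. The results are proved without
replicas or closure assumptions.
\end{abstract}

\maketitle

Many networks change their links in response to the states of their nodes
\cite{reviews}. If the nodes are much faster than the links, and the two have
different temperatures, the stationary state is described by a replica theory
with a finite number $n$ of replicas \cite{coolen}.

Allahverdyan and Petrosyan \cite{ap} applied this scheme to a sparse
ferromagnetic network. They solved the replica equations for $n=1,2$, derived a
Landau expansion for general $n$, and found first-order ferromagnetic and
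percolation transitions. From the local minima of the replica potential they
inferred hysteresis. Wemmenhove and Skantzos \cite{ws} had given the
replica-symmetric equation for real $n$, and a link dynamics with detailed
balance, for Hopfield interactions; see also \cite{park} for hysteresis in the
rate equations of a related model. A static calculation does not show that a
local minimum traps the dynamics, or that no other traps exist. Such statements
have been proved for the mean-field Potts model and dense exponential random
graphs \cite{dense}, and for the mean-field random-cluster model \cite{rc},
which is the zero-temperature limit of the model of \cite{ap}. At finite
temperature the order parameter is a whole probability distribution, and the
rate at which a link appears depends on the entire network.

Here we solve this problem for every real $n\ge0$ and every positive spin
temperature. We locate both ends of the hysteresis window and prove that
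the memory time changes from logarithmic to exponential at its lower end.

The network $J$ is a set of $|J|$ links $e=ik$ between $N$ nodes with spins
$\sigma_i=\pm1$. We write $\sigma_e=\sigma_i\sigma_k$. The Hamiltonian of
\cite{ap} is $-\gamma\sum_{e\in J}\sigma_e+\alpha|J|$ with $\gamma>0$. As there,
{\it i)} the spins are in equilibrium at temperature $T_\sigma$ for the current
$J$, and {\it ii)} the links feel the resulting free energy at temperature $T_J$.
Put $\beta=\gamma/T_\sigma$, $t=\tanh\beta$, $n=T_\sigma/T_J$ and
$\lambda=Ne^{-\alpha/T_J}\cosh^n\beta$. The stationary distribution is
\begin{equation}
P(J)\propto(\lambda/N)^{|J|}Z(J)^n,\qquad
Z(J)=\sum_\sigma\prod_{e\in J}(1+t\sigma_e).
\end{equation}
We fix $n\ge0$, $0<t<1$ and $\lambda>0$, and take $N$ large. In the notation
of \cite{ap}, $\lambda=cb_0$ and $\lambda t=cb_1$ for $N\to\infty$.
The links follow the Metropolis dynamics for $P$: each link disappears at rate
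$1$, and an absent link $e$ appears at rate
\begin{equation}
r_e(J)=\frac{P(J+e)}{P(J)}=\frac{\lambda}{N}\bigl(1+t\av{\sigma_e}_J\bigr)^n .
\label{rate}
\end{equation}
Here $\av{\cdot}_J$ is the thermal average over the spins. Let $J^+_\tau$ and
$J^-_\tau$ be the networks at time $\tau$ started from the complete and the
empty graph. The squared magnetization and its averages are
\[
S(J)=N^{-2}\sum_{i,k}\av{\sigma_i\sigma_k}_J,\qquad
S^\pm(\tau)=\E\,S(J^\pm_\tau).
\]
The mixing time is the time after which, from every initial network, the
distribution of $J$ is within $1/4$ of $P$ in total variation.

The answer involves a map on distributions $\pi$ of a local magnetization
$m=\tanh h\in[0,1]$. We use $m$ and $h\in[0,\infty]$ interchangeably, and write
$\pi[f]=\int f(m)\,d\pi$. Let $\theta=(\lambda,t,B)$, where $B\ge0$ is an
auxiliary magnetic field. Draw $h_1,\dots,h_d$ from a Poisson process of intensity
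$\lambda\pi$, and reweight this configuration by $z^n$, where
\begin{equation}
u_j=u_t(h_j)\equiv\artanh(t\tanh h_j),\qquad h=B+\sum_ju_j,\qquad
z=\frac{\cosh h}{\prod_j\cosh u_j}.
\label{map}
\end{equation}
We call the resulting distribution of $\tanh h$ $\R_\theta\pi$. The cavity
equation $\pi=\R_\theta\pi$ at $B=0$ is the ferromagnetic case of the equation of
\cite{ws}. It has a largest solution $\pi_\lambda$, as shown below. Define
\[
M(\lambda)=\pi_\lambda[m],\qquad \lambda_s=\inf\{\lambda:M(\lambda)>0\}.
\]

Our results are as follows. For each $\epsilon>0$ there are constants
$\tau_0,a>0$ such that, for all large $N$:

{\it I)} The descending branch of the hysteresis loop is $M(\lambda)$:
\begin{equation}
M(\lambda-0)^2-\epsilon\le S^+(\tau)\le M(\lambda)^2+\epsilon
\qquad\text{for }\ \ln N+\tau_0\le\tau\le e^{aN}.
\label{main}
\end{equation}
Since $M$ is monotone, $M(\lambda-0)=M(\lambda)$ for all but countably many $\lambda$.

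{\it II)} If $\lambda t<1$, then $S^-(\tau)\le\epsilon$ for all $\tau\le e^{aN}$.
If $\lambda t>1$, then $S^-(\tau)$ is bounded away from zero for $\tau\ge\tau_0$.

{\it III)} The mixing time is of order $\ln N$ for $\lambda<\lambda_s$. It lies
between two exponentials of $N$ for $\lambda_s<\lambda<1/t$.

{\it IV)} If $(3n-2)t\le1$, then $\lambda_s=1/t$ and $M(\lambda)\to0$ as
$\lambda\downarrow\lambda_s$. If $(3n-2)t>1$, then $\lambda_s<1/t$ and
$M(\lambda_s)>0$.

The proofs use four standard facts about Ising ferromagnets in nonnegative fields
\cite{ineq}. (GKS) The averages $\av{\sigma_i}$ and $\av{\sigma_e}$ are
nonnegative and increase with the couplings and fields. (FKG) Increasing functions
of the spins are positively correlated. (GHS) $\cov(\sigma_i,\sigma_k)$ decreases
with the fields. (Fisher) In zero field
$\av{\sigma_i\sigma_k}\le\sum_\omega t^{|\omega|}$, where $\omega$ runs over the
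self-avoiding paths from $i$ to $k$.

By GKS, $r_e(J)$ increases with $J$ and lies between $\lambda/N$ and $K/N$, where
$K=2^n\lambda$. Hence copies of the dynamics can be coupled so that inclusions are
preserved \cite{holley}. Every copy then lies between $J^-$ and $J^+$, and $S^+$
decreases with time. Also, $P$ lies between the Erd\H{o}s--R\'enyi graphs with
link probabilities $\lambda/(N+\lambda)$ and $K/N$. Below, $C$ denotes constants
independent of $N$ and $B$, and $\succeq$ is stochastic domination.

\medskip
{\it Limiting cases.} For $n=0$ the links are independent and $P$ is the
Erd\H{o}s--R\'enyi graph. For $n=1$ the cavity equation gives
$M=\tanh(\lambda tM)$, as in \cite{ap}. For $n=2$ the condition in {\it IV)} is
$t>1/4$, which on the line $\lambda t=1$ is the condition $c<15/4$ of \cite{ap}.
For $t\to1$, $P$ becomes the random-cluster model with $q=2^n$, and the condition
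becomes $q>2$, in agreement with \cite{rc}.

\medskip
{\it Phase structure.} Since $1\le z\le2^d\cosh B$, the map $\R_\theta\pi$ is
weakly continuous in $\theta$ and $\pi$. Adding a point $u$ multiplies $z$ by
$1+\tanh h\tanh u$. Thus the reweighted Poisson process is the stationary state of
a process in which points die at rate $1$ and are born with intensity
$(1+\tanh h\tanh u)^n\lambda\pi$.

This gives a comparison rule. Consider $(\theta,\pi)$ and $(\theta',\pi')$ with
$B'\ge B$, and let $h,h'$ be the fields they produce in (\ref{map}). For
$0<\kappa\le1$,
\begin{equation}
\lambda'\pi'(u_{t'}>\kappa x)\ge\kappa^{-2n}\lambda\,\pi(u_t>x)\ \
\text{for all }x\ge0\quad\Longrightarrow\quad h'\succeq\kappa h .
\label{comp}
\end{equation}
Indeed, matching quantiles assigns to each $u>0$ a partner $u'\ge\kappa u$ with
$\kappa^{-2n}$ times its intensity. As long as $h'\ge\kappa h$, we have
$1+\tanh h'\tanh u'\ge\kappa^2(1+\tanh h\tanh u)$. So each birth in the first process
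can be accompanied by the birth of its partner. Letting partners die together
preserves $h'\ge\kappa h$.

For $\kappa=1$, (\ref{comp}) says that $\R_\theta\pi$ increases with $\pi$,
$\lambda$ and $B$. Iteration from the point mass at $m=1$ therefore decreases to the
largest fixed point, which dominates every $\pi$ with $\pi\preceq\R_\theta\pi$.
A decreasing limit of fixed points is a fixed point. Hence $M(\lambda)$ is
nondecreasing and right-continuous, and the largest fixed point at $B>0$ tends to
$\pi_\lambda$ as $B\to0$.

We now prove {\it IV)}. Let $\pi$ be a fixed point at $B=0$ with $M=\pi[m]>0$. Let
$m=\tanh h$ and $m'$ be independent samples from $\pi$, and $u'=\artanh(tm')$. For
bounded $G$ with $G(0)=0$, write $G(h)=\sum_ju_jG(h)/h$ and remove the $j$th point.
This gives
\begin{equation}
\E\,G(h)=\lambda\,\E\Bigl[(1+tmm')^n\frac{u'}{h+u'}\,G(h+u')\Bigr].
\label{mecke}
\end{equation}
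For $x=\tanh h$ and $y=\tanh g$ define the antisymmetric function
\[
F(x,y)=\frac{\varphi(h)-\varphi(g)}{h+g},\qquad \varphi(h)=h\coth h-1 .
\]
Taking $G=\tanh$ in (\ref{mecke}) and symmetrizing, we get
\begin{equation}
2M=\lambda t\,\E\bigl[(1+tmm')^{n-1}(m+m'-mm'\Phi)\bigr],\qquad
\Phi=F(m,tm')+F(m',tm).
\label{ident}
\end{equation}

To bound $\Phi$, note that $x\partial_x=p(h)\partial_h$ with $p(h)=\sinh h\cosh h$,
and that $p\varphi'=\sinh^2h-\varphi$. Differentiation gives
$(h+g)^2(x\partial_x-y\partial_y)F=\Psi(h,g)+\Psi(g,h)$, where
\[
\Psi(h,g)=(\sinh^2h-h^2)\coth h+g\sinh^2h+\varphi(h)\,[p(g)-g]\ \ge\ h^3/3+gh^2 .
\]
Therefore $(x\partial_x-y\partial_y)F\ge(h+g)/3\ge(x+y)/3$. Integrating along
$(x,y)=(ms,tm'/s)$, $t\le s\le1$, with weight $ds/s$ yields
$\Phi\ge(1-t)(m+m')/3$. Then (\ref{ident}) implies
\begin{equation}
M\le\lambda t\,\E\Bigl[m\,(1+tmm')^{n-1}\Bigl(1-\frac{1-t}{3}\,mm'\Bigr)\Bigr].
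\label{bound}
\end{equation}
If $(3n-2)t\le1$, then $(1+tx)^{n-1}\le e^{(1-t)x/3}$, so the product of the last two
factors is less than $1$ whenever $mm'>0$. In this case every ferromagnetic solution
has $\lambda t>1$.

Next we construct solutions with any prescribed $M\in(0,1)$. For $\pi[m]=M$, the mean
of $\R_\theta\pi$ is analytic and nondecreasing in $\lambda$, and runs from $0$ to $1$.
So it equals $M$ at a unique $\lambda(\pi)$, which is continuous in $\pi$. Schauder's
theorem on the compact convex set $\{\pi:\pi[m]=M\}$ gives a fixed point.

Consider any family of solutions with $M\to0$, and put $Q_j=\pi[m^j]$. We have
$|F|\le1$, and expanding $\varphi$ in $h^2$ gives $F=(x-y)/3+O((x+y)^3)$. Thus
(\ref{ident}) becomes
\begin{equation}
\frac1{\lambda t}=1+\frac{(3n-2)t-1}{3}\,Q_2+O(Q_4).
\label{landau}
\end{equation}
In particular $\lambda t\to1$, so that $\lambda_s\le1/t$ always. Now take $G=\tanh^4$
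in (\ref{mecke}). Since $\tanh(x)/x$ decreases,
\[
Q_4\le\lambda\,\E\bigl[(1+tmm')^n\,tm'(m+tm')^3\bigr]\le\lambda t^4Q_4+CMQ_2 .
\]
As $\lambda t^4\to t^3<1$, this gives $Q_4=o(Q_2)$. For $(3n-2)t>1$,
Eq.~(\ref{landau}) then provides solutions with $\lambda t<1$, so $\lambda_s<1/t$.
Moreover $M(\lambda_s)>0$, because otherwise the solutions $\pi_\lambda$ with
$\lambda\downarrow\lambda_s$ would force $\lambda_st=1$. Together with the
right-continuity of $M$, this proves {\it IV)}.

\medskip
{\it Adding a node.} We connect the map $\R$ with finite networks by means of a small
field and the GHS inequality, as is done for quenched graphs in \cite{dm}. For
$\theta=(\lambda,t,B)$ with $B>0$, let $m_i$ be the local magnetizations on $J$, and
$\pi_J$ their empirical distribution. Let $\E^\theta$ denote the average over the
distribution $P$ with the field included in $Z$. By GHS, $m_i$ is concave in $B$, so on
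every graph
\begin{equation}
\sum_k\cov(\sigma_i,\sigma_k)=\partial_Bm_i\le1/B .
\label{ghs}
\end{equation}
For a set of nodes $A$, the functions $\sum_{l\in A}\sigma_l\pm\prod_{l\in A}\sigma_l$
are increasing. Hence FKG gives
$|\cov(\sigma_j,\prod_{l\in A}\sigma_l)|\le\sum_{l\in A}\cov(\sigma_j,\sigma_l)$
\cite{newman}. This has two consequences.

{\it i)} Adding a link $e$ raises $m_j$ by
$t\cov(\sigma_j,\sigma_e)/(1+t\av{\sigma_e})$, so it raises $\sum_jm_j$ by at most $2/B$.

{\it ii)} For fixed $d$, the spins at $d$ randomly chosen nodes are independent up to
an average error $O(1/(BN))$.

Let $J^v$ be $J$ with the links of node $v$ removed. Linking $v$ to a set $A$ gives it
the magnetization $(w_+-w_-)/(w_++w_-)$ and multiplies $Z$ by $(w_++w_-)/(2\cosh B)$,
where $w_\pm=e^{\pm B}\av{\prod_{k\in A}(1\pm t\sigma_k)}_{J^v}$. The sets with $|A|=d$
have total weight at most $K^d/d!$ relative to the empty set. For each $d$ we may
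factorize $w_\pm$ by {\it ii)}, which reproduces (\ref{map}). So for continuous $f$,
uniformly in $J^v$ as $N\to\infty$,
\begin{equation}
\E^\theta[f(m_v)|J^v]=(\R_\theta\pi_{J^v})[f]+o(1).
\label{cavity}
\end{equation}

Let $\CL$ be the compact set of nondecreasing $1$-Lipschitz functions on $[0,1]$ with
$f(0)=0$. Take $f\in\CL$ and {\it any} distribution of $J$ with $\E|J|=o(N^2)$. For
either sign,
\begin{equation}
\E\bigl(\pm\{\pi_J[f]-(\R_\theta\pi_J)[f]\}\bigr)_+^2\le
\frac1N\sum_v\E\bigl(\pm\{\E[f(m_v)|J^v]-\E^\theta[f(m_v)|J^v]\}\bigr)_+ +o(1).
\label{aver}
\end{equation}
To see this, call the positive part on the left $Y(\pi_J)\in[0,1]$. Then
\[
\E Y^2=\pm\frac1N\sum_v\E\bigl[Y(\pi_J)\{f(m_v)-(\R_\theta\pi_J)[f]\}\bigr].
\]
By {\it i)} and uniform continuity, replacing $\pi_J$ with $\pi_{J^v}$ in the $v$th term
changes the sum by $o(1)$. Conditioning on $J^v$ and using (\ref{cavity}) gives
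(\ref{aver}).

\medskip
{\it Relaxation of the complete graph.} We prove the upper bound in (\ref{main}). Let
$\phi(J)$ be the ratio of the distribution of $J^+_\tau$ to $P$. By reversibility,
$\phi(J)$ is proportional to the probability of being at the complete graph at time
$\tau$ when starting from $J$. So $\phi$ is increasing; cf.\ \cite{pw}. Hence all terms in
\begin{equation}
-\frac{d}{d\tau}\E|J^+_\tau|=\sum_J\sum_{e\in J}P(J)\,[\phi(J)-\phi(J-e)]
\label{flux}
\end{equation}
are nonnegative. At $\tau=\ln N$ we have $\E|J^+_\tau|\le(1+K)N/2$. So at some time in
$[\ln N,\ln N+\tau_0]$ the sum (\ref{flux}) is at most $\delta N$, with
$\delta=(1+K)/(2\tau_0)$. Fix that time.

Write $\phi(J)-\phi(J^v)$ as a telescoping sum, removing the links of $v$ in a fixed
order. The graphs obtained from a given $J'$ by adding links at $v$ have total
probability at most $(1+K/N)^NP(J')\le e^KP(J')$. Each link has two ends, so
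\[
\frac1N\sum_v\sum_JP(J)\,[\phi(J)-\phi(J^v)]\le2e^K\delta .
\]
Under the measure $\phi(J^v)P(J)$, the links of $v$ given $J^v$ have their equilibrium
distribution. Thus, on average over $v$, the same is true for $J^+_\tau$ apart from a mass
$2e^K\delta$. Switching on a field $B>0$ increases the rates (\ref{rate}), and so
stochastically increases these links. The right side of (\ref{aver}), with the upper
sign, is therefore at most $2e^K\delta+o(1)$.

Let $N\to\infty$ and then $\tau_0\to\infty$. Every limit in distribution $\Pi$ of $\pi_J$
satisfies $\Pi\preceq\R_\theta\Pi$ almost surely, so it lies below the largest fixed
point. By GKS and (\ref{ghs}), $S(J)\le\pi_J[m]^2+1/(BN)$. Letting $B\to0$, and recalling
that $S^+$ decreases with time, we obtain the upper bound.

\medskip
{\it Lifetime of the ferromagnet.} For the lower bound in (\ref{main}) we construct a set
of networks that the dynamics cannot leave quickly. We may assume $M(\lambda-0)>0$.
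Choose $\lambda_1<\lambda'<\lambda$ with $M(\lambda_1)>0$, and $\kappa<1$ with
$\kappa^{-2n}\lambda_1<\lambda'$. Let $\pi=\pi_{\lambda_1}$, and let $\pi_0$ be the
distribution of $\tanh(\kappa h)$ for $h$ drawn from $\pi$. The continuous functional
\[
\Theta(\Pi)=\sup_{f\in\CL}\,(\pi_0[f]-\Pi[f])\ge0
\]
vanishes exactly when $\Pi\succeq\pi_0$.

{\it i) The condition $\Pi\succeq\pi_0$ restores itself.} There are $t'<t$ and an
arbitrarily small $\epsilon_1>0$ such that, for all $B\ge0$,
\begin{equation}
\Theta(\Pi)\le\epsilon_1\quad\Longrightarrow\quad\R_{\theta'}\Pi\succeq\pi_0,
\qquad\theta'=(\lambda',t',B).
\label{restore}
\end{equation}
If not, the hypothesis of (\ref{comp}) fails along sequences $\Pi_j\to\Pi\succeq\pi_0$,
$t_j\uparrow t$ and $x_j\to x\in[0,\beta]$. That is,
\[
\lambda'\,\Pi_j(u_{t_j}>\kappa x_j)<\kappa^{-2n}\lambda_1\,\pi(u_t>x_j).
\]
Put $w=\pi(u_t(\kappa h)>\kappa x)$. A ferromagnetic fixed point has unbounded support in
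$h$, and $\kappa x<\beta$, so $w>0$. By weak convergence the lower limit of the left side
is at least $\lambda'w$. The function $u_t$ is strictly concave, so
$u_t(\kappa h)>\kappa u_t(h)$ for $h>0$. Hence the upper limit of the right side is at
most $\kappa^{-2n}\lambda_1w<\lambda'w$, a contradiction.

From now on $m_i$ and $\pi_J$ refer to the spins with parameters $(t',B)$, and
$\Theta(J)\equiv\Theta(\pi_J)$. Adding a link lowers $\Theta(J)$ by an amount between $0$
and $2/(BN)$. Put $\xi=\ln(\lambda/\lambda')$ and
\[
\A=\{J:\Theta(J)\le\epsilon_1\},\qquad
\mu(J)\propto P(J)\,e^{\xi BN\Theta(J)/2}\,{\bf 1}_\A(J).
\]
The weight $\mu$ favors the boundary of $\A$. Still, $\A$ is closed under adding links, so
\begin{equation}
\mu(J+e)\ge e^{-\xi}r_e(J)\,\mu(J)\ge(\lambda'/N)\,\mu(J).
\label{insert}
\end{equation}
In a clique of large fixed size all $m_i$ are close to $1$. Thus $\A$ contains every
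network that includes a fixed union of such cliques, and $P(\A)\ge e^{-O(N\ln N)}$. Since
$P(|J|>N^{3/2})\le\exp(-N^{3/2})$, we have $\E_\mu|J|=o(N^2)$.

{\it ii) The auxiliary field is harmless.} Let
$\Delta_e(J)=(\av{\sigma_e}_{t',B}-\av{\sigma_e}_{t,0})_+$. For every distribution with
$\mu(J+e)\ge(\lambda'/N)\mu(J)$, the sum over all pairs of nodes obeys
\begin{equation}
N^{-2}\sum_e\E_\mu\Delta_e\le CB .
\label{field}
\end{equation}
To prove this, let $\beta'=\artanh t'$. For a coupling $b\in[\beta',\beta]$, let
$\Delta^b_e\ge0$ be the increase of $\av{\sigma_e}$ when the field is raised from $0$ to
$B$. By GKS, $\Delta_e\le\Delta_e^b$. The sum $\sum_{e\in J}\Delta_e^b$ is the
$b$-derivative of $\ln(Z_B/Z_0)$, which lies in $[0,BN]$. So for some $b$,
\[
\E_\mu\sum_{e\in J}\Delta_e^b\le BN/(\beta-\beta').
\]
Adding $e$ maps $x=\av{\sigma_e}$ to $(x+\tanh b)/(1+x\tanh b)$, whose derivative is at
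least $(1-t)/(1+t)$. Hence
\[
\E_\mu\sum_{e\in J}\Delta_e^b\ge
\frac{\lambda'}{N}\,\frac{1-t}{1+t}\;\E_\mu\sum_{e\notin J}\Delta^b_e .
\]
The last two bounds give (\ref{field}).

{\it iii) The distribution $\mu$ avoids the boundary.} Fix $J^v$ and run two processes on
the links of $v$. In the upper one, links appear at rates $e^{-\xi}r_e(J)$ and disappear
at the rates required by detailed balance for $\mu$. These are at most $1$ by
(\ref{insert}). We start it from its stationary distribution $\mu(\cdot|J^v)$. The lower
process starts empty and follows the Metropolis dynamics with parameters $\theta'$.

Couple the two so as to keep the lower inside the upper. By GKS this inclusion breaks at a
rate at most $(C/N)\sum_{e\ni v}\Delta_e$, evaluated on the upper process. By
(\ref{field}), the probability that it breaks before time $s$, averaged over $v$ and $J^v$,
is at most $CsB$.

At time $s$ the lower process is within $\eta(s)$ of its stationary distribution, where
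$\eta(s)\to0$ uniformly in $N$, $B$ and $J^v$. Indeed, it meets a stationary copy as soon
as that copy is empty, and the total birth rate is at most $K$. So the right side of
(\ref{aver}), with the lower sign and parameters $\theta'$, is at most
$\eta(s)+CsB+o(1)$. Using (\ref{restore}) on $\A$, we find
\[
\limsup_{N\to\infty}\E_\mu(\pi_0[f]-\pi_J[f])_+^2\le\eta(s)+CsB,\qquad f\in\CL .
\]
Take $s$ large, then $B$ small, and use a finite net in $\CL$. For every sufficiently
small $B$ and all large $N$ we get $\mu(\Theta\le\epsilon_1/2)\ge1/2$.

{\it iv) The exit time.} Let $\partial\A$ be the part of $\A$ with $\Theta>3\epsilon_1/4$.
The dynamics can leave $\A$ only from $\partial\A$. Undoing the weight in $\mu$ gives
\[
P(\partial\A|\A)\le2e^{-\xi B\epsilon_1N/8}.
\]
Start the dynamics from $P(\cdot|\A)$. If the moves leaving $\A$ are suppressed, this
distribution is stationary. The probability that such a move is attempted before time
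$\tau$ is at most $\tau N^2P(\partial\A|\A)$, which is $o(1)$ for $\tau\le e^{aN}$ with
small $a>0$. Since $J^+$ contains this copy, $S^+(\tau)\ge\E[S|\A]-o(1)$. The bound
(\ref{field}) also applies to $P(\cdot|\A)$, so
\[
\E[S|\A]\ge\E\bigl[\pi_J[m]^2\,\big|\,\A\bigr]-CB
\ge(\kappa M(\lambda_1)-\epsilon_1)_+^2-CB .
\]
Choose $\lambda_1$ near $\lambda$, $\kappa$ near $1$, and then $\epsilon_1$ and $B$ small.
This completes the proof of {\it I)}.

\medskip
{\it Lifetime of the paramagnet.} Let $X_\tau$ be the network with $n=0$, started empty.
It is an Erd\H{o}s--R\'enyi graph with link probability
$[\lambda+o(1)](1-e^{-\tau})/N$, and it can be coupled to lie inside $J^-_\tau$. For $n=0$
the network $J^+$ at time $3\ln N$ is also of this kind. So {\it I)} and {\it IV)} show that
an Erd\H{o}s--R\'enyi graph with mean degree above $1/t$ has $\E S$ bounded away from zero.
This proves {\it II)} for $\lambda t>1$.

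Now let $\lambda t<1$. For a set of nodes $W$, let $m_i^W$ be the magnetizations on $X$
when the spins in $W$ are fixed to $+1$, and put $\chi(W)=\sum_im_i^W$. It increases with
$W$ and $X$, and does not depend on the links inside $W$.

Take $X$ stationary, and let $A_p(w)=\E\chi(W)^p$ for $|W|=w$. Merge $W$ into one node and
apply Fisher's bound: $\chi(W)$ is at most the sum of $t^{|\omega|}$ over the self-avoiding
paths $\omega\subset X$ that start in $W$ and do not return to it. There are at most $wN^j$
candidates of length $j\ge0$. Use this for one factor of $\chi(W)^p$. Bound each other
factor by $\chi(W\cup\omega)$, which is independent of the links of $\omega$. Then
$A_p(w)\le w\sum_j(\lambda t)^jA_{p-1}(w+j)$, and iteration gives
\[
A_p(w)\le\sum_{j_1,\dots,j_p\ge0}(\lambda t)^{j_1+\dots+j_p}(w+j_1+\dots+j_p)^p
\le(Cp)^p\qquad(p\ge w).
\]
The last step uses $y^p\le p!\,s^{-p}e^{sy}$ with $s>0$ and $\lambda te^s<1$.

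Put $\ell(x)=x\ln(e/x)$. There are at most $e^{N\ell(w/N)}$ sets of size $w$. Markov's
inequality with $p=\lceil10N\ell(w/N)\rceil$ shows that, for any integer $1\le w_0\le N$,
\begin{equation}
\chi(W)\le CN\,\ell\bigl(\max(|W|,w_0)/N\bigr)\qquad\text{for all }W,
\label{good}
\end{equation}
except with probability $Ne^{-9N\ell(w_0/N)}$. The total jump rate is at most $N^2$. So the
probability that (\ref{good}) fails at some time before $\tau$ is at most $1+\tau N^2$ times
larger. By monotonicity this also covers $X$ started empty.

Let $J\supset X$ be any coupled copy of the dynamics. Put $D=J\setminus X$, and let $W$ be
the set of endpoints of $D$. Fixing the spins in $W$ increases $\av{\sigma_i\sigma_k}$ by
GKS, and decreases the covariance by GHS. Therefore
\begin{equation}
\av{\sigma_i\sigma_k}_J\le\av{\sigma_i\sigma_k}_X+m_i^Wm_k^W,\qquad
N^2S(J)\le\sum_i\chi(\{i\})+\chi(W)^2 .
\label{wire}
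\end{equation}
The number $|D|$ decreases at a rate at least $|D|$. By (\ref{rate}) it increases at a rate
at most $CNS(J)$. Since $\ell(x)^2=o(x)$, there is $\epsilon_0>0$ such that, while
(\ref{good}) holds and $|D|\le\epsilon_0N$,
\begin{equation}
\text{rate of increase of }|D|\ \le\ |D|/2+CN\ell(w_0/N).
\label{drift}
\end{equation}

Given $\epsilon_2\le\epsilon_0$, take $w_0$ to be a fraction of $N$ so small that the last
term is below $\epsilon_2N/8$. Then $(4/3)^{|D|}$ is a supermartingale on the interval
$\epsilon_2N/2\le|D|\le\epsilon_2N$. Each attempt to cross this interval upward succeeds
with exponentially small probability. So for $J=J^-$, with probability $1-o(1)$, both
(\ref{good}) and $|D|\le\epsilon_2N$ hold up to time $e^{aN}$ for some $a>0$. By
(\ref{wire}), $S$ is then as small as we wish for small $\epsilon_2$. This completes the
proof of {\it II)}.

\medskip
{\it The mixing time.} Let $\lambda_s<\lambda<1/t$. By {\it I)} and {\it II)}, the
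distributions of $J^+$ and $J^-$ at time $e^{aN}$ differ by a constant in total variation.
After $k$ mixing times they differ by at most $2^{-k}$, so the mixing time is at least
exponential. Conversely, after time $\ln N$ any network has $O(N)$ links with probability at
least $1/2$. It then becomes empty within unit time with probability $e^{-O(N)}$. When $J^+$
is empty all copies coincide, so the mixing time is at most exponential.

Let now $\lambda<\lambda_s$, so that $\lambda t<1$, and take $J=J^+$. We have
$d\E|D|/d\tau\le-\E|D|+CNS^+$, and $S^+$ is arbitrarily small after time $\ln N+\tau_0$.
So at a time $\ln N+O(1)$ we have $|D|\le\epsilon_0N/2$ with probability as close to $1$ as
we wish.

From then on use (\ref{drift}) with $w_0=1$, for which its last term is $O(\ln N)$. With
probability $1-o(1)$, both (\ref{good}) and $|D|\le\epsilon_0N$ persist for the next
$3\ln N$ time units; we discard the other trajectories. After $2\ln N$ units,
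$\E|D|=O(\ln N)$. During the last $\ln N$ units, $|D|$ increases $O(\ln^2N)$ times on
average, so $|D|\le\ln^3N$ throughout with probability $1-o(1)$.

Since $X\subset J^-\subset J^+$, Eq.~(\ref{wire}) shows that links appear in
$J^+\setminus J^-$ at a total rate at most $C\chi(W)^2/N=O(\ln^8N/N)$. So with probability
$1-o(1)$ none appears during this last period, while all the old ones disappear. Thus
$J^+=J^-$, and the mixing time is at most $4\ln N+O(1)$. It is at least $\frac12\ln N$,
because at that time $J^+$ still has of order $N^{3/2}$ links. This proves {\it III)}.

\medskip
{\it The structure of the network.} Spins in different clusters are uncorrelated, so the
fraction of nodes in the largest cluster is at least $S(J)$. For $\lambda>\lambda_s$ its
average along $J^+$ is thus at least $M(\lambda-0)^2-\epsilon$ up to time $e^{aN}$.

For $\lambda<1$ the derivation of (\ref{good}) also holds with $t=1$, when $\chi(W)$ counts
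the nodes connected to $W$ in $X$. The largest cluster of $J$ has at most
$\chi(W)+\max_i\chi(\{i\})$ nodes. Hence, with probability $1-o(1)$, $J^-$ has no cluster
larger than $\epsilon N$ for an exponentially long time. For $\lambda>1$ its subgraph $X$
acquires a giant cluster in finite time. Together with {\it III)}, this shows that, endpoints
aside, the giant cluster and the unconnected phase are both long-lived exactly for
\begin{equation}
\lambda_s<\lambda<1 .
\label{perc}
\end{equation}

This window is open at any fixed $t$ once $n$ is large. Fix $0<x<1$. Let $\pi$ give mass
$1/2$ each to $m=0$ and $m=x$, and take $\lambda=2n(1+tx)^{-n}$. In (\ref{map}), $d$ points at
$x$ have a weight between $2^{-n}n^d/d!$ and $n^d/d!$. The total weight is at least
$(e/2)^n$. The output is below $x$ only for boundedly many values of $d$, whose weight is
polynomial in $n$. So $\pi\preceq\R_\theta\pi$ and $\lambda_s\le2n(1+tx)^{-n}$ for large $n$.
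On the other hand, (\ref{bound}) gives $\lambda_st\ge(1+t)^{1-n}$ for $n\ge1$. Hence
$\lambda_s^{1/n}\to1/(1+t)$ as $n\to\infty$.

\medskip
{\it Discussion.} We found the window in which a network with link-node interactions shows
hysteresis between the paramagnet and the ferromagnet, for every real $n\ge0$. The inequality
$(3n-2)t>1$ appeared in \cite{ap} as the sign of a Landau coefficient, which describes only
small magnetizations. We have shown that it governs the dynamics from all initial networks.
When it fails, the links equilibrate in logarithmic time throughout $\lambda t<1$. When it
holds, there is a window with exponentially long memory, and the descending branch ends with a
jump. The replica-symmetric equation, assumed in \cite{ap,ws}, gives the magnetization of this
branch even where the branch is only metastable.

Some questions remain open. We have not found the exact exponent of the lifetimes, or the
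mixing time at the ends of the window. For $\lambda t>1$ both $J^+$ and $J^-$ become
ferromagnetic, but we have not proved that they reach the same state. This is related to the
uniqueness of the ferromagnetic cavity solution. Throughout, the spins were taken to be
infinitely faster than the links.

In the language of opinion formation used in \cite{ap}, the paramagnet is a society without a
prevailing opinion. Below $\lambda_s$, a consensus dissolves within $O(\ln N)$ link lifetimes,
however densely the agents were linked at first. Inside the window, a consensus formed by
dense linking sustains the links that support it, while a society that starts without links
stays divided. Both outcomes last for a time exponential in the number of agents.

\begin{thebibliography}{99}

\bibitem{reviews} T. Gross and B. Blasius, J. R. Soc. Interface {\bf 5}, 259 (2008).
S.N. Dorogovtsev, A.V. Goltsev and J.F.F. Mendes, Rev. Mod. Phys. {\bf 80}, 1275 (2008).

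\bibitem{coolen} A.C.C. Coolen, R.W. Penney and D. Sherrington, Phys. Rev. B {\bf 48},
16116 (1993).

\bibitem{ap} A.E. Allahverdyan and K.G. Petrosyan, Europhys. Lett. {\bf 75}, 908 (2006);
arXiv:cond-mat/0511133.

\bibitem{ws} B. Wemmenhove and N.S. Skantzos, J. Phys. A {\bf 37}, 7843 (2004);
arXiv:cond-mat/0404658.

\bibitem{park} J.-M. Park and J.D. Noh, arXiv:1702.04085.

\bibitem{dense} P. Cuff, J. Ding, O. Louidor, E. Lubetzky, Y. Peres and A. Sly,
J. Stat. Phys. {\bf 149}, 432 (2012).
S. Bhamidi, G. Bresler and A. Sly, Ann. Appl. Probab. {\bf 21}, 2146 (2011).

\bibitem{rc} A. Blanca and A. Sinclair, arXiv:1412.6180.
R. Gheissari, E. Lubetzky and Y. Peres, Ann. Inst. H. Poincar\'e Probab. Statist.
{\bf 56}, 68 (2020). For the statics see B. Bollob\'as, G. Grimmett and S. Janson,
Probab. Theory Relat. Fields {\bf 104}, 283 (1996).

\bibitem{ineq} R.B. Griffiths, J. Math. Phys. {\bf 8}, 478 (1967).
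D.G. Kelly and S. Sherman, J. Math. Phys. {\bf 9}, 466 (1968).
C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, Commun. Math. Phys. {\bf 22}, 89 (1971).
R.B. Griffiths, C.A. Hurst and S. Sherman, J. Math. Phys. {\bf 11}, 790 (1970).
M.E. Fisher, Phys. Rev. {\bf 162}, 480 (1967).

\bibitem{holley} R. Holley, Commun. Math. Phys. {\bf 36}, 227 (1974).

\bibitem{dm} A. Dembo and A. Montanari, Ann. Appl. Probab. {\bf 20}, 565 (2010).

\bibitem{newman} C.M. Newman, Commun. Math. Phys. {\bf 74}, 119 (1980).

\bibitem{pw} Y. Peres and P. Winkler, Commun. Math. Phys. {\bf 323}, 1007 (2013).

\end{thebibliography}
\end{document}
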